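\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb,esint,enumerate}

\title{{\bf Control of the maximal Riesz transform by the Riesz transform on surfaces of higher codimension}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Hn}{\mathcal H^n}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\maketitle

\begin{abstract}
Let $R$ be the Riesz transform on an $n$-dimensional uniformly rectifiable subset of $\R^d$ which supports a Poincar\'e inequality, for instance a Lipschitz graph of arbitrary slope. We prove that $Rf$ controls both $f$ and the maximal transform $R^*f$ in $L^p(\omega)$, for $p>2$ and $\omega\in A_{p/2}$, provided that $(n-1)(d-n-1)<2d$. This covers every codimension when $n\le3$. The bound on $n$ is sharp. For each $n\ge4$ there is a cone, bilipschitz equivalent to $\R^n$, on which the $L^2$ estimate is true and the $L^p$ estimate is false for an exponent $p$ close to $2n/(n-3)$.
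\end{abstract}

\section{Introduction}

Let $1\le n<d$, let $\Sigma\subset\R^d$ be closed, and let $\mu$ be the restriction to $\Sigma$ of the Hausdorff measure $\Hn$, normalized to be Lebesgue measure on $n$-planes. We always assume that $\Sigma$ is uniformly rectifiable. That is, for $x\in\Sigma$ and $0<r\le\diam\Sigma$, the measure of $B(x,r)$ is comparable to $r^n$, and a fixed fraction of it is carried by the image of an $n$-dimensional ball of radius $r$ under a $C$-Lipschitz map. Set
$$
K(x)=\frac{x}{|x|^{n+1}},\qquad R^\ep f(x)=\int_{|x-y|>\ep}K(x-y)f(y)\,d\mu(y),\quad x\in\Sigma .
$$
The Riesz transform and the maximal Riesz transform on $\Sigma$ are
$$
Rf(x)=\lim_{\ep\to0}R^\ep f(x),\qquad R^*f(x)=\sup_{\ep>0}|R^\ep f(x)|.
$$
The spaces $L^p(\omega)$, the Muckenhoupt classes $A_p$ and the Hardy--Littlewood operator $M$ are taken with respect to $\mu$. By David's theorem (see \cite{DS}), every smooth odd kernel of homogeneity $-n$ defines a bounded operator on $L^2(\mu)$. Hence its maximal truncation is bounded on $L^p(\omega)$ for $1<p<\infty$ and $\omega\in A_p$, and the principal values exist almost everywhere. We ask whether
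\begin{equation}\label{control}
\|R^*f\|_{L^p(\omega)}\le C\,\|Rf\|_{L^p(\omega)},\qquad f\in L^p(\omega).
\end{equation}

In $\R^n$ the question makes sense for every smooth homogeneous singular integral, and it was raised in \cite{MV}. The even and the odd operators which satisfy the $L^2$ estimate were described in \cite{MOV} and \cite{MOPV}. Bosch-Cam\'os, Mateu and Orobitg \cite{BMO} then showed that the answer is the same for all $1<p<\infty$ and all $\omega\in A_p$. The question came out of the David--Semmes problem, which concerns $R$ on sets of arbitrary codimension. That problem has been solved by other means, in \cite{MMV} for $n=1$, in \cite{NTV} for $n=d-1$ and in the preprint \cite{O} for the remaining cases. Verdera points out in \cite{V} that the methods developed for estimates like \eqref{control} do not seem to adapt to the setting that motivated them.

On a Lipschitz graph of codimension one, \eqref{control} holds because the Cauchy--Clifford operator is a multiple of its own inverse (see \cite{Mi}). Pointwise versions on planar curves are studied in \cite{G} and \cite{Pu}. In higher codimension this identity is not available, and $R$ is the gradient of a potential associated with a higher power of the Laplacian, for which there is no maximum principle. The lower bounds for $R$ in $L^2$ and $H^s$ obtained in \cite{T1} and \cite{CLL} concern graphs of small slope and densities close to a constant. As far as we know, \eqref{control} was not known for any $p$ on general Lipschitz curves in $\R^3$.

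We call $\Sigma$ a \emph{Poincar\'e surface} if there are constants $C$ and $\Lambda$ such that
\begin{equation}\label{poincare}
\fint_B|u-u_B|\,d\mu\le Cr\Big(\fint_{\Lambda B}|\nabla u|^2d\mu\Big)^{1/2}
\end{equation}
for all $u\in C^1(\R^d)$ and all balls $B$ of radius $r$ centered on $\Sigma$. Here $u_B=\fint_Bu\,d\mu$. Examples are Lipschitz graphs, bilipschitz images of $\R^n$ or of a ball, and compact connected Lipschitz submanifolds. We start with the positive result.

\begin{theorem}\label{teo1}
Let $\Sigma$ be an $n$-dimensional Poincar\'e surface in $\R^d$ and assume that
\begin{equation}\label{range}
(n-1)(d-n-1)<2d.
\end{equation}
If $2<p<\infty$ and $\omega\in A_{p/2}$, then
$$
\|f\|_{L^p(\omega)}+\|R^*f\|_{L^p(\omega)}\le C\,\|Rf\|_{L^p(\omega)},\qquad f\in L^p(\omega).
$$
\end{theorem}

Condition \eqref{range} holds if $n\le3$, if $d-n\le3$, and if $d\le11$. The theorem is false for $p\le2$, and it is false without \eqref{poincare}; see Remarks \ref{r1} and \ref{r2}. The next result shows that a restriction on the dimensions is also needed.

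\begin{theorem}\label{teo2}
Let $n\ge4$ and $0<\ep<1/2$. There exist a dimension $d$, a cone $\Sigma\subset\R^d$ which is smooth off its vertex and bilipschitz equivalent to $\R^n$, and a number $\beta$ with $|\beta-\frac{n-3}2|<\ep$, such that:
\begin{enumerate}[(a)]
\item \eqref{control} holds for $p=2$ and $\omega=1$.
\item For each $1<p<\infty$, \eqref{control} fails for $\omega(x)=|x|^{p\beta-n}$.
\end{enumerate}
\end{theorem}

The weight in (b) belongs to $A_p$, belongs to $A_{p/2}$ if $p>2$, and equals $1$ if $p=n/\beta$. So the independence of $p$ and $\omega$ found in \cite{BMO} is lost on surfaces. The two theorems together give the following.

\begin{corollary}
For a positive integer $n$ the following are equivalent:
\begin{enumerate}[(a)]
\item \eqref{control} holds for all $p>2$ and $\omega\in A_{p/2}$ on every $n$-dimensional Poincar\'e surface, in any codimension.
\item \eqref{control} holds for all $p>2$ and $\omega=1$ on every bilipschitz image of $\R^n$, in any codimension.
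\item $n\le3$.
\end{enumerate}
\end{corollary}

We do not know whether \eqref{control} holds for $p=2$ on every Lipschitz graph over the whole of $\R^n$, and we do not claim that the cones of Theorem \ref{teo2} are graphs.

The model for the proof of Theorem \ref{teo1} is Cotlar's identity $f^2=(Hf)^2-2H(fHf)$ for the Hilbert transform \cite{Co}. Our substitute is a pointwise inequality (Lemma \ref{pointwise}) which bounds the square of a square function of $f$ by expressions that are bilinear in $f$ and $Rf$. It rests on the positivity of a quadratic form, a non-local analogue of the one in Weiss's monotonicity formula \cite{W}. We diagonalize the form by spherical harmonics and the Mellin transform, as in the work of Maz'ya \cite{Ma} and Eilertsen \cite{E} on weighted positivity of powers of the Laplacian. In high dimensions the phases of the Mellin multipliers turn too far. Theorem \ref{teo2} uses this to find a solution of $Rf=0$ with complex homogeneity.

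Section \ref{sec2} contains the computation of the multipliers. In Section \ref{sec3} we show that the square function controls $f$ on any uniformly rectifiable set. Theorem \ref{teo1} is proved in Section \ref{sec4} and Theorem \ref{teo2} in Section \ref{sec5}.

The letters $C$ and $c$ stand for positive constants that may change from line to line. In Sections \ref{sec2}--\ref{sec4} they depend only on $n$, $d$, $p$ and the constants of $\Sigma$ and $\omega$. We write $\int_Pu$ for the integral of $u$ over an $n$-plane $P$ with respect to $\Hn$.

\section{Multipliers}\label{sec2}

Let $g(x)=|x|^{1-n}/(1-n)$ if $n\ge2$ and $g(x)=\log|x|$ if $n=1$, so that $K=\nabla g$. Set
$$
m_\ell(\zeta)=\frac{\Gamma(\frac{\ell+\zeta}2)\,\Gamma(\frac{\ell+n-1-\zeta}2)}{\Gamma(\frac{\ell+d-\zeta}2)\,\Gamma(\frac{\ell+d+1-n+\zeta}2)},
\qquad
\gamma=\frac{\pi^{d/2}\,\Gamma(\frac{d+1-n}2)}{2\,\Gamma(\frac{n+1}2)}.
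$$
In the first lemma we also allow $d=n$.

\begin{lemma}\label{mellin}
Let $Y$ be a spherical harmonic of degree $\ell$, extended to $\R^d\setminus\{0\}$ with homogeneity $0$. If $0<\re\zeta<n-1$, then
\begin{equation}\label{pot}
\int_{\R^d}g(y-z)\,|z|^{\zeta-d}\,Y(z)\,dz=-\gamma\,m_\ell(\zeta)\,|y|^{\zeta+1-n}\,Y(y).
\end{equation}
If $n-1<\re\zeta<n$, the same holds with $g(y-z)-g(z)$ in place of $g(y-z)$.
\end{lemma}

\begin{proof}
By \cite[p.~73]{St} and analytic continuation, for $\re s>0$ the Fourier transform of $|x|^{s-d}Y(x)$ agrees off the origin with $b(s)|\xi|^{-s}Y(\xi)$, where
$b(s)=i^{-\ell}\pi^{d/2-s}\,\Gamma(\frac{\ell+s}2)/\Gamma(\frac{\ell+d-s}2)$.
Likewise $\hat g(\xi)=-\gamma(\pi|\xi|)^{n-1-d}$ off the origin. We have $b(\zeta)=\pi^{d+1-n}m_\ell(\zeta)\,b(\zeta+d+1-n)$. So, by Fubini's theorem, the two sides of \eqref{pot} have the same integral against any function whose Fourier transform is in $C_c^\infty(\R^d\setminus\{0\})$. Their difference is therefore a polynomial. It is homogeneous of degree $\zeta+1-n$, which is not a non-negative integer, so it vanishes.
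\end{proof}

Define
$$
q(y,z)=y\cdot K(y-z)-g(y-z)+g(z),\qquad k(y,z)=|y|^{-n-1}q(y,z).
$$
These kernels are invariant under orthogonal maps and homogeneous of degrees $1-n$ and $-2n$. For $|y|=1$,
\begin{equation}\label{qbound}
|q(y,z)|\le C\begin{cases}|z|^{1/2-n},&|z|\le1/2,\\ |y-z|^{-n},&1/2\le|z|\le2,\\ |z|^{-n-1},&|z|\ge2,\end{cases}
\end{equation}
the last line by Taylor's formula. Applying $y\cdot\nabla-1$ to the second form of \eqref{pot} we get
\begin{equation}\label{qmult}
\int_{\R^d}q(y,z)\,|z|^{\zeta-d}\,Y(z)\,dz=-\gamma\,(\zeta-n)\,m_\ell(\zeta)\,|y|^{\zeta+1-n}\,Y(y),
\end{equation}
with a principal value at $z=y$ if $d=n$. By \eqref{qbound} and analytic continuation, \eqref{qmult} holds for $n-\frac12<\re\zeta<n+1$. If $d=n$ and $\ell=0$, the right hand side has a double zero at $\zeta=n$. Thus, for a unit vector $e\in\R^n$,
\begin{equation}\label{logzero}
\int_{\R^n}q(e,z)\log|z|\,dz=0.
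\end{equation}

From now on $d>n$. The next lemma is the only place where \eqref{range} is used.

\begin{lemma}\label{phase}
Let $\ell\ge0$ and $\nu\in\R\setminus\{0\}$.
\begin{enumerate}[(a)]
\item If \eqref{range} holds, then $\nu\im m_\ell(n+i\nu)\ge c\,\nu^2(1+\ell+|\nu|)^{-d-2}$.
\item If $n\ge3$, then $\re m_\ell(\frac n2+i\nu)\ge c\,(1+\ell+|\nu|)^{-d-2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By conjugation we may take $\nu>0$. On both lines Stirling's formula gives $|m_\ell|\ge c(1+\ell+\nu)^{n-d-1}\ge c(1+\ell+\nu)^{-d}$, so only the argument of $m_\ell$ has to be studied. For real $a$ let $\Phi(a)=\im\log\Gamma(\frac{a+i\nu}2)$. Then
$$
\Phi'(a)=\sum_{j\ge0}\frac{\nu}{(a+2j)^2+\nu^2},\qquad \Phi(a+2)-\Phi(a)=\arg(a+i\nu).
$$
In particular $\Phi'$ is positive, and it decreases on $[0,\infty)$.

(a) Let $s=\min(n,d-n)$. An argument of $m_\ell(n+i\nu)$ is
$$
\Theta=\Phi(\ell+s)-\Phi(\ell-1)+\Phi(\ell+d-s)-\Phi(\ell+d+1).
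$$
It is enough to show that $\Theta$ and $\pi-\Theta$ are at least $c\nu(1+\ell+\nu)^{-2}$. Since $d+1-s\ge2$,
$$
\Theta=\int_{\ell-1}^{\ell+s}\big(\Phi'(a)-\Phi'(a+d+1-s)\big)\,da\ge\int_{\ell-1}^{\ell+s}\frac{\nu\,da}{a^2+\nu^2},
$$
which is the first bound. Next, $\Phi(\ell+3)-\Phi(\ell-1)\le\arg(-1+i\nu)+\arg(1+i\nu)=\pi$, and so
\begin{equation}\label{piminus}
\pi-\Theta\ge\int_{d-s}^{d+1}\Phi'(\ell+x)\,dx-\int_3^s\Phi'(\ell+x)\,dx .
\end{equation}
If $s\le3$, this is at least $\Phi'(\ell+d+1)$ and we are done. Let $s>3$. The function $\sin(\nu t)/\sinh t$ is the product of the positive definite functions $\sin(\nu t)/t$ and $t/\sinh t$, so it is the cosine transform of a positive measure $\tau$. For $y>0$,
$$
y\,\Phi'(1+y)=y\int_0^\infty e^{-yt}\,\frac{\sin\nu t}{2\sinh t}\,dt=\frac12\int\frac{y^2}{y^2+\xi^2}\,d\tau(\xi),
$$
which increases with $y$. It follows that $(x-1)\Phi'(\ell+x)$ increases for $x>1$. As $s\le d-s$, \eqref{piminus} gives
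$$
\pi-\Theta\ge(s-1)\,\Phi'(\ell+s)\Big(\log\frac d{d-s-1}-\log\frac{s-1}2\Big),
$$
and the last factor is positive by \eqref{range}.

(b) An argument of $m_\ell(\frac n2+i\nu)$ is the difference of the numbers $\Phi(a+1)-\Phi(a)$ for $a=\ell+\frac n2-1$ and $a=\ell+d-\frac n2$. Both lie between $0$ and $\arg(\frac12+i\nu)$. So the cosine of their difference is at least $c/(1+\nu)$.
\end{proof}

Fix an even integer $N_0\ge(d+2)/2$ and let $N=N_0+d+1$. Write
$$
\psi_r(y)=r^{-n}\psi(y/r),\qquad D\psi(y)=y\cdot\nabla\psi(y)+n\psi(y),
$$
so that $(D\psi)_r=-r\,\partial_r\psi_r$. For a real Radon measure $\sigma$ define
$$
a_\sigma(x,r)=\sup\Big\{\Big|\int(D\psi)_r(y-x)\,d\sigma(y)\Big|:\ \psi\in C_c^\infty(B(0,1)),\ \|\psi\|_{C^N}\le1\Big\}.
$$
This number measures how far $\sigma$ is, in $B(x,r)$, from being homogeneous of degree $n$ about $x$. It is lower semicontinuous under weak convergence of $\sigma$.

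Call $\sigma$ \emph{admissible} if it has compact support in $\R^d\setminus\{0\}$ and $|\sigma|(B(x,r))/r^n$ is bounded. On compact subsets of $\R^d\setminus\{0\}$,
$$
k(y,z)+k(z,y)=(K(y)-K(z))\cdot K(y-z)+O(1+|g(y-z)|)=O(|y-z|^{1/2-n}).
$$
So for admissible $\sigma$ we can define
$$
W(\sigma)=\frac12\iint\big(k(y,z)+k(z,y)\big)\,d\sigma(y)\,d\sigma(z).
$$

\begin{lemma}\label{positive}
If \eqref{range} holds and $\sigma$ is admissible, then
$$
\int_0^\infty a_\sigma(0,r)^2\,\frac{dr}r\le C\,W(\sigma).
$$
\end{lemma}

\begin{proof}
Mollifying $\sigma$ preserves the growth bound, so $W$ converges along the mollifications. By Fatou's lemma we may assume that $\sigma\in C_c^\infty(\R^d\setminus\{0\})$. Write $\sigma(e^t\xi)=e^{(n-d)t}u(t,\xi)$ with $|\xi|=1$. Let $\hat u_Y(\nu)$ be the Fourier transform in $t$ of the coefficients of $u$ in a real orthonormal basis $\{Y\}$ of spherical harmonics, and let $\ell$ denote the degree of $Y$. By \eqref{qmult} with $\zeta=n+i\nu$, Plancherel's theorem and Lemma \ref{phase}(a),
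\begin{equation}\label{Wlow}
W(\sigma)=\frac\gamma{2\pi}\sum_Y\int\nu\im m_\ell(n+i\nu)\,|\hat u_Y(\nu)|^2d\nu\ge c\sum_Y\int\frac{\nu^2|\hat u_Y(\nu)|^2\,d\nu}{(1+\ell+|\nu|)^{2N_0}}.
\end{equation}

Let $\psi\in C_c^\infty(B(0,2))$ and $\Psi(t,\xi)=e^{nt}\psi(e^t\xi)$. The derivatives of $\Psi$ of order at most $N_0$ are bounded by $Ce^{nt}\|\psi\|_{C^{N_0}}$ and vanish for $t>1$. Hence
$$
\sum_Y(1+\ell+|\nu|)^{2N_0}|\hat\Psi_Y(\nu)|^2\le C\|\psi\|_{C^{N_0}}^2,\qquad\nu\in\R.
$$
For $r=e^s$ we have $\int\psi_r\,d\sigma=\iint\Psi(t-s,\xi)\,u(t,\xi)\,dt\,d\xi$. The Fourier transform of this function of $s$ is $\sum_Y\hat\Psi_Y(-\nu)\hat u_Y(\nu)$. Differentiating in $s$ and using the Cauchy--Schwarz inequality and \eqref{Wlow}, we obtain
\begin{equation}\label{onepsi}
\int_0^\infty\Big|\int(D\psi)_r\,d\sigma\Big|^2\,\frac{dr}r\le C\|\psi\|_{C^{N_0}}^2W(\sigma).
\end{equation}
Finally, fix $\chi\in C_c^\infty(B(0,2))$ equal to $1$ on $B(0,1)$. Each $\psi$ in the definition of $a_\sigma$ has a Fourier expansion $\psi(y)=\sum_{j\in\mathbb Z^d}c_j\,\chi(y)e^{ij\cdot y}$ with $|c_j|\le C(1+|j|)^{-N}$. The lemma follows from \eqref{onepsi} for the functions $\chi(y)e^{ij\cdot y}$ and Minkowski's inequality.
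\end{proof}

\section{A square function}\label{sec3}

In this section we use neither \eqref{poincare} nor \eqref{range}. Let $f$ be a bounded real function on $\Sigma$, and set
$$
\rho=f\mu,\qquad a=a_\rho,\qquad Sf(x)=\Big(\int_0^\infty a(x,r)^2\,\frac{dr}r\Big)^{1/2}.
$$
We show that $Sf$ controls the mean oscillation of $f$. Azzam and D\k{a}browski \cite{AD} characterize $L^p(\mu)$ by a related square function. Theirs also contains a term involving averages of $|f|$, which we have to avoid.

We use Tolsa's coefficients
$$
\alpha(x,r)=r^{-n-1}\inf_{\theta\ge0,\,P}\ \sup_u\Big|\int u\,d\mu-\theta\int_Pu\Big|,
$$
where $P$ runs over $n$-planes and $u$ over $1$-Lipschitz functions supported in $B(x,r)$. By \cite{T2}, uniform rectifiability implies
\begin{equation}\label{carleson}
\int_0^r\int_{B(x_0,r)}\alpha(x,t)^2\,d\mu(x)\,\frac{dt}t\le Cr^n .
\end{equation}

We need a kernel whose integral is the same over all planes passing near the origin. Let $h\in C^\infty(\R)$ equal $1$ on $(-\infty,\frac14]$ and $0$ on $[\frac12,\infty)$. The operator $Iu(t)=\int_{\R^n}u(t+|x|^2)\,dx$ satisfies $I^2u(t)=\frac{\pi^n}{(n-1)!}\int_0^\infty u(t+s)s^{n-1}ds$. Therefore
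$$
\varphi(y)=(-\pi)^{-n}\,(Ih^{(n)})(|y|^2)
$$
is a radial function in $C_c^\infty(B(0,1))$ with $\int_P\varphi=h(\dist(0,P)^2)$. Let $\phi=\varphi_{1/2}-\varphi$. Then
\begin{equation}\label{planes}
\int_P\phi=0\qquad\text{if }\dist(0,P)\le\tfrac14 .
\end{equation}
Since $\phi=D\int_{1/2}^1\varphi_t\,\frac{dt}t$, we also have $|\phi*\rho(x)|\le Ca(x,1)$.

We first work at scale $1$, assuming $\diam\Sigma\ge\frac12$. Let $\{x_i\}$ be a maximal $1$-separated subset of $\Sigma$, and write $i\sim j$ if $|x_i-x_j|<7$. With $L=100d$, put
$$
\alpha_i=\alpha(x_i,L),\qquad s_i=\int_{B(x_i,3)}a(x,L)\,d\mu(x).
$$

\begin{lemma}\label{onescale}
On $\Sigma$ one has $\phi*\rho=\sum_i(u_i+e_i)$, where $u_i$ and $e_i$ are supported in $B(x_i,10)$, $\int u_i\,d\mu=0$, and
$$
\|u_i\|_\infty+\Lip(u_i)\le Cs_i,\qquad\|e_i\|_{L^1(\mu)}\le C\sum_{j\sim i}(\alpha_i+\alpha_j)(s_i+s_j).
$$
\end{lemma}

\begin{proof}
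Call $i$ \emph{flat} if $\alpha_i\le\ep_0$, where $\ep_0$ is a small constant.

\smallskip
\emph{Step 1. Choice of planes.} Let $i$ be flat and let $\theta_i$, $P$ attain the infimum defining $\alpha_i$. Test with a bump function, and with cutoffs of $\dist(\cdot,P)$ and of $\dist(\cdot,\Sigma)$. This gives $c\le\theta_i\le C$ and $\int_{B(x_i,L/2)}\dist(y,P)\,d\mu\le C\alpha_i$, and it shows that inside $B(x_i,L/2)$ each of $\Sigma$ and $P$ is within $C\ep_0^{1/(n+1)}$ of the other. Take a regular $n$-simplex of fixed size in $P\cap B(x_i,\frac12)$. By Chebyshev's inequality, small fixed balls around its vertices contain points $z_0,\dots,z_n\in\Sigma$ with
$$
\dist(z_l,P)\le C\alpha_i,\qquad a(z_l,L)\le Cs_i .
$$
Let $P_i$ be the plane through these points. Inside $B(x_i,L/2)$, each of $\Sigma$ and $P_i$ is at distance less than $\frac18$ from the other. For $u$ supported in $B(x_i,10)$,
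\begin{equation}\label{muflat}
\Big|\int u\,d\mu-\theta_i\int_{P_i}u\Big|\le C\alpha_i\Lip(u).
\end{equation}
Let $\vartheta_i$ be a fixed smooth function of $\dist(\cdot,P_i)$, equal to $1$ up to distance $\frac18$ and to $0$ beyond distance $\frac15$.

\smallskip
\emph{Step 2. For flat $i$ there is a number $c_i$ such that}
\begin{equation}\label{rhoflat}
\Big|\int u\,d\rho-c_i\int_{P_i}u\Big|\le Cs_i\|u\|_{C^N},\qquad u\in C_c^\infty(B(x_i,10)).
\end{equation}
Use coordinates $y=(y',y'')$ in which $z_0=0$ and $P_i=\{y''=0\}$. Let $D_zw=(y-z)\cdot\nabla w+nw$. If $w\in C_c^\infty([-11,11]^d)$, then $|\int D_{z_l}w\,d\rho|\le Cs_i\|w\|_{C^N}$. Since $D_0-D_{z_l}=z_l\cdot\nabla$, the same bound holds for $\int\partial_lw\,d\rho$, $1\le l\le n$.

Let $\|u\|_{C^N}=1$ and $b(y'')=\int u(y',y'')\,dy'$. Fix a smooth function $\eta(y')$ of integral $1$ supported in the unit cube. Integrating in one variable after another, we write $u-\eta b=\sum_{l\le n}\partial_lw_l$ with $w_l\in C_c^\infty([-11,11]^d)$ and $\|w_l\|_{C^N}\le C$. Now let
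$$
w(y)=\eta(y')\,\vartheta_i(y)\int_0^1\big(b(ty'')-b(0)\big)\,\frac{dt}t .
$$
Then $\|w\|_{C^N}\le C$. Since $\Sigma\cap[-11,11]^d$ lies in $\{|y''|<\frac18\}$, on $\Sigma$ we have
$$
\eta b=b(0)\,\eta\,\vartheta_i+D_0w-\sum_{l\le n}\partial_l(y_lw).
$$
As $b(0)=\int_{P_i}u$, this proves \eqref{rhoflat} with $c_i=\int\eta\,\vartheta_i\,d\rho$.

\smallskip
\emph{Step 3. Neighbouring planes.} Let $i\sim j$ be flat, and let $\tau$ be the supremum of $\dist(\cdot,P_i)$ on $P_j\cap B(x_j,1)$. Multiplying an affine function which vanishes on $P_i$ by a suitable bump, we get $u\in C_c^\infty(B(x_j,2))$ with $\|u\|_{C^N}\le C$, $\int_{P_i}u=0$ and $\int_{P_j}u\ge c\tau$. Apply \eqref{muflat} and \eqref{rhoflat} to $u$, for $i$ and for $j$, and then apply \eqref{muflat} to a fixed bump. The result is
\begin{equation}\label{neigh}
\tau+|\theta_i-\theta_j|\le C(\alpha_i+\alpha_j),\qquad|c_j|\,\tau\le C(s_i+s_j).
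\end{equation}

\smallskip
\emph{Step 4. Exchange of mass between neighbours.} Take non-negative functions $h_i\in C_c^\infty(B(x_i,3))$ with uniformly bounded derivatives, such that $h_i\ge c$ on $B(x_i,1)$ and $\sum h_i=1$ on $\{\dist(\cdot,\Sigma)<1\}$. For a plane $P$ with orthogonal projection $\Pi$, let
$$
b_{ij}^P(y)=\int_P\phi(y-z)\,\big(h_i(z)\,h_j(\Pi y)-h_j(z)\,h_i(\Pi y)\big)\,d\Hn(z).
$$
This function is supported in $B(x_i,4)\cap B(x_j,4)$, vanishes unless $i\sim j$, and depends smoothly on $P$. It is antisymmetric in $i,j$, it is invariant under $y\mapsto2\Pi y-y$, and its integral over $P$ is $0$. Define $t_{ij}=\theta_i\int b_{ij}^{P_i}d\rho$ if $i$ is flat, and $t_{ij}=0$ otherwise. By \eqref{rhoflat}, $|t_{ij}|\le Cs_i$. We claim that
\begin{equation}\label{anti}
|t_{ij}+t_{ji}|\le C(\alpha_i+\alpha_j)(s_i+s_j).
\end{equation}
This is clear unless both indices are flat. In that case $t_{ij}+t_{ji}=\int u\,d\rho$ with $u=\theta_ib_{ij}^{P_i}-\theta_jb_{ij}^{P_j}$, and $\|u\|_{C^N}\le C(\alpha_i+\alpha_j)$ by \eqref{neigh}. Moreover $\int_{P_j}u=\theta_i\int_{P_j}b_{ij}^{P_i}=O(\tau^2)$, because $b_{ij}^{P_i}$ has integral $0$ over $P_i$ and its normal derivatives vanish there. Now \eqref{anti} follows from \eqref{rhoflat} for $j$ and \eqref{neigh}.

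Write $F=\phi*\rho$ and let $i$ be flat. By \eqref{planes} and \eqref{rhoflat}, the function $\vartheta_ih_iF$, which equals $h_iF$ on $\Sigma$ and on $P_i$, has $C^1$ norm at most $Cs_i$. By \eqref{planes} again, $\sum_jb_{ij}^{P_i}(y)=\int_{P_i}\phi(y-z)h_i(z)\,d\Hn(z)$ for $y\in\Sigma$. Hence $\sum_jt_{ij}=\theta_i\int_{P_i}h_iF$. Setting $I_i=\int h_iF\,d\mu$, we deduce from \eqref{muflat} that
\begin{equation}\label{mass}
|I_i|\le Cs_i,\qquad\Big|I_i-\sum_jt_{ij}\Big|\le C\alpha_is_i .
\end{equation}

\smallskip
\emph{Step 5. The decomposition.} Let $\bar h_i=h_i/\int h_i\,d\mu$ and $e_i'=\frac12\sum_j(t_{ij}+t_{ji})\bar h_i$. For flat $i$ put
$$
u_i=\vartheta_ih_iF-I_i\bar h_i+\frac12\sum_jt_{ij}(\bar h_i-\bar h_j),\qquad e_i=\Big(I_i-\sum_jt_{ij}\Big)\bar h_i+e_i'.
$$
For the other indices put $u_i=0$ and $e_i=h_iF+e_i'$, and note that $\|h_iF\|_{L^1(\mu)}\le Cs_i\le C\alpha_is_i$. In $\sum(u_i+e_i)$ the terms containing the $t_{ij}$ cancel, so the sum is $F$ on $\Sigma$. The bounds follow from \eqref{anti} and \eqref{mass}.
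\end{proof}

\begin{lemma}\label{osc}
If $B$ is a ball centered on $\Sigma$ of radius $r\le2\diam\Sigma$, then
$$
\fint_B|f-f_B|\,d\mu\le C\Big(\fint_{30B}(Sf)^2\,d\mu\Big)^{1/2}.
$$
If $\Sigma$ is bounded, then also $|\fint_\Sigma f\,d\mu|\le C\inf_\Sigma Sf$.
\end{lemma}

\begin{proof}
Since $a(x,t)\le Ca(x,t')$ for $t\le t'\le2t$, we have $\sum_{l\in\mathbb Z}a(x,2^lt)^2\le C\,Sf(x)^2$ for every $t>0$. By rectifiability, for almost every $x$ there is a plane $P$ through the origin such that
\begin{equation}\label{blowup}
\delta^{-n}\rho(x+\delta\,\cdot\,)\longrightarrow f(x)\,\Hn|_P\quad\text{weakly as }\delta\to0 .
\end{equation}
So $f=\varphi_r*\rho+\sum_{l\ge0}\phi_{2^{-l}r}*\rho$ almost everywhere.

For $x,x'\in B$ we have $\varphi_r(y-x)-\varphi_r(y-x')=D_xw-D_{x'}w$, where $w(y)=\int_0^1\varphi_r(y-x'-t(x-x'))\,dt$. Thus the values of $\varphi_r*\rho$ at $x$ and $x'$ differ by at most $C(a(x,3r)+a(x',3r))$. This takes care of the first term.

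Apply Lemma \ref{onescale}, rescaled, at each scale $2^{-l}r$, and keep the pieces whose balls meet $B$. Index them by $Q$, with scale $r_Q$. Summing over these indices and their neighbours, and using \eqref{carleson},
$$
\sum s_Q^2r_Q^n\le C\int_{30B}(Sf)^2d\mu=:CX,\qquad\sum\alpha_Q^2r_Q^n\le Cr^n.
$$
Hence $\sum\|e_Q\|_{L^1(\mu)}\le C(r^nX)^{1/2}$. If $r_{Q'}=2^{-l}r_Q$ with $l\ge0$, then $\int u_Qu_{Q'}\,d\mu$ vanishes unless the supports meet, and it is at most $C2^{-l}(s_Q^2+s_{Q'}^2)\,r_{Q'}^n$ in absolute value. So every partial sum of $\sum u_Q$ has $L^2(\mu)$ norm at most $CX^{1/2}$. Fatou's lemma gives the first assertion.

For the second, use in the definition of $a(x,2\diam\Sigma)$ a function $\psi$ which is a non-zero constant on $B(0,\frac23)$.
\end{proof}

\section{The low dimensional case}\label{sec4}

For functions $v$ and $f$ on $\Sigma$, define the maximal Calder\'on commutator
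$$
\mathcal C^*(v,f)(x)=\sup_{\ep>0}\Big|\int_{|y-x|>\ep}\frac{v(y)-v(x)}{|y-x|^{n+1}}\,f(y)\,d\mu(y)\Big|.
$$
Let $R_1,\dots,R_d$ be the components of $R$. The following inequality replaces Cotlar's identity.

\begin{lemma}\label{pointwise}
Assume \eqref{range}. Let $f$ be real, bounded and compactly supported, and let $v=g*(f\mu)$. Then, for almost every $x\in\Sigma$,
$$
Sf(x)^2\le C\sum_{j=1}^dR^*(f\,R_jf)(x)+C\,\mathcal C^*(v,f)(x).
$$
\end{lemma}

\begin{proof}
Take a point where \eqref{blowup} holds and move it to the origin. Let $\chi$ be a smooth non-decreasing function on $\R$, equal to $0$ near $-\infty$ and to $1$ near $+\infty$. Let $\chi_\delta(y)=\chi(\log(|y|/\delta))$. The measure $\chi_\delta\rho$ is admissible, and
$$
W(\chi_\delta\rho)=\lim_{\ep\to0}\iint_{|y-z|>\ep}k(y,z)\chi_\delta(y)\chi_\delta(z)\,d\rho(y)\,d\rho(z)=I_\delta+II_\delta,
$$
where
\begin{align*}
I_\delta&=\int\chi_\delta(y)^2\,\frac{y\cdot Rf(y)-v(y)+v(0)}{|y|^{n+1}}\,f(y)\,d\mu(y),\\
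II_\delta&=\iint k(y,z)\,\chi_\delta(y)\,\big(\chi_\delta(z)-\chi_\delta(y)\big)\,d\rho(y)\,d\rho(z).
\end{align*}
The passage to the limit in $I_\delta$ is justified by $R^*f\in L^2(\mu)$. Since $\chi_\delta^2$ is an average of characteristic functions of sets $\{|y|>\ep\}$,
$$
|I_\delta|\le\sum_jR^*(fR_jf)(0)+\mathcal C^*(v,f)(0).
$$

By homogeneity, $II_\delta$ is the integral of $k(y,z)\chi_1(y)(\chi_1(z)-\chi_1(y))$ against two copies of $\delta^{-n}\rho(\delta\,\cdot\,)$, and these measures have growth of order $n$ uniformly in $\delta$. On the region $|y|\approx2^i$, $|z|\approx2^j$ the integrand vanishes unless $i\ge-C_\chi$ and $\min(i,j)\le C_\chi$. By \eqref{qbound} the region contributes $O(2^{-|i-j|/2})$, and the singularities are $O(|y-z|^{1-n})$ and $O(|z|^{1/2-n})$. So we can pass to the limit using \eqref{blowup}. In polar coordinates on $P$,
$$
\lim_{\delta\to0}II_\delta=f(0)^2\,|S^{n-1}|\int_{\R^n}q(e,z)\,J(\log|z|)\,dz,
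$$
where
$$
J(s)=\int_\R\chi(t)\big(\chi(t+s)-\chi(t)\big)\,dt=\frac s2-\frac12\int_\R\big(\chi(t+s)-\chi(t)\big)^2dt .
$$
The term $s/2$ contributes nothing, by \eqref{logzero}, and the last integral is at most $s^2\|\chi'\|_2^2$. Thus $|\lim II_\delta|\le Cf(0)^2\|\chi'\|_2^2$.

Since $\chi_\delta\rho\to\rho$ weakly, Lemma \ref{positive} and Fatou's lemma give $Sf(0)^2\le C\liminf W(\chi_\delta\rho)$. We conclude by choosing $\chi$ with $\|\chi'\|_2$ arbitrarily small.
\end{proof}

The commutator is estimated by Lipschitz truncation, as in \cite{Ca}.

\begin{lemma}\label{comm}
Let $p>2$ and $\omega\in A_{p/2}$. Let $v$ be continuous and let $f$ be bounded with compact support. If $|v(x)-v(y)|\le|x-y|(G(x)+G(y))$ for all $x,y\in\Sigma$, then
$$
\|\mathcal C^*(v,f)\|_{L^{p/2}(\omega)}\le C\,\|G\|_{L^p(\omega)}\|f\|_{L^p(\omega)}.
$$
\end{lemma}

\begin{proof}
If $u$ is $2$-Lipschitz, then $\{(x,u(x)):x\in\Sigma\}$ is uniformly rectifiable in $\R^{d}\times\R$, with constants independent of $u$. On the cone $|z''|\le2|z'|$ the kernel $z''|z'|^{-n-1}$ agrees with a smooth odd kernel of homogeneity $-n$. By David's theorem, $\mathcal C^*(u,\cdot)$ is bounded on $L^s(\omega)$ when $\omega\in A_s$, uniformly in $u$.

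For $t>0$ let $E_t=\{G\le t\}$. If $E_t\ne\emptyset$, let $v_t$ be a $2t$-Lipschitz extension of $v|_{E_t}$ and let $\delta_t=\dist(\cdot,E_t)$. Then $|v-v_t|\le4\delta_tG$ on $\Sigma$. So on $E_t$,
$$
\mathcal C^*(v,f)\le t\,\mathcal C^*(v_t/t,f)+4J_t(G|f|),\qquad J_tu(x)=\int_{|x-y|\ge\delta_t(y)}\frac{\delta_t(y)\,u(y)}{|x-y|^{n+1}}\,d\mu(y).
$$
The adjoint of $J_t$ is dominated by $CM$, so $J_t$ is also bounded on $L^s(\omega)$ when $\omega\in A_s$, uniformly in $t$. We have
$$
\omega\{\mathcal C^*(v,f)>5t^2\}\le\omega\{G>t\}+\omega\{\mathcal C^*(v_t/t,f)>t\}+\omega\{J_t(G|f|)>t^2\},
$$
where the last two terms are omitted if $E_t$ is empty. Multiply by $t^{p-1}$ and integrate. The weight is in $A_s$ for all $s$ near $p$ and near $p/2$. The proof of the Marcinkiewicz interpolation theorem allows the operator to depend on the level $t$, and gives
$$
\int\mathcal C^*(v,f)^{p/2}\,\omega\,d\mu\le C\int\big(G^p+|f|^p+(G|f|)^{p/2}\big)\,\omega\,d\mu .
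$$
Replace $v,G,f$ by $\lambda v,\lambda G,f/\lambda$ and optimize in $\lambda>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo1}]
Since $R^*$ is bounded on $L^p(\omega)$, it is enough to estimate $\|f\|_{L^p(\omega)}$, and we may take $f$ real, bounded and compactly supported. Let $v=g*(f\mu)$. Replace $g$ by a radial smoothing which agrees with $g$ for $|x|\ge\ep$ and whose gradient is a smooth truncation of $K$. This gives smooth functions $v_\ep$ such that $v_\ep\to v$ uniformly and $\nabla v_\ep\to Rf$ in $L^2(\mu)$. Thus $v$ is continuous and satisfies \eqref{poincare} with $Rf$ in place of the gradient. The usual telescoping over balls (see \cite{HK}) shows that the hypothesis of Lemma \ref{comm} holds with $G=C\,M(|Rf|^2)^{1/2}$. Since $\omega\in A_{p/2}$, Lemmas \ref{pointwise} and \ref{comm} yield
$$
\|Sf\|_{L^p(\omega)}^2\le C\,\|f\|_{L^p(\omega)}\|Rf\|_{L^p(\omega)}.
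$$

Let $M^\#$ be the sharp maximal operator. The Fefferman--Stein inequality on spaces of homogeneous type (see \cite{PS}) states that $\|f\|_{L^p(\omega)}\le C\|M^\#f\|_{L^p(\omega)}$, with the additional term $C\omega(\Sigma)^{1/p}|\fint_\Sigma f\,d\mu|$ if $\Sigma$ is bounded. By Lemma \ref{osc}, $M^\#f\le C\,M((Sf)^2)^{1/2}$, and the additional term is at most $C\|Sf\|_{L^p(\omega)}$. Therefore
$$
\|f\|_{L^p(\omega)}^2\le C\,\|Sf\|_{L^p(\omega)}^2\le C\,\|f\|_{L^p(\omega)}\|Rf\|_{L^p(\omega)}.\qedhere
$$
\end{proof}

\begin{remark}\label{r1}
Estimate \eqref{control} fails for $p\le2$ and $\omega=1$ when $\Sigma$ is the closed unit ball of $\R^n$. The equilibrium density $f=(1-|x|^2)^{-1/2}$ has constant potential on the ball \cite{La}, so $Rf=0$. With $\delta=1-|x|$, truncation at level $\delta/2$ gives $R^*f\ge c\delta^{-1/2}$ for $\delta<\frac12$. This settles $p<2$. For $p=2$ take $f_\ep=\min(f,\ep^{-1/2})$. Then $|Rf_\ep|=|R(f-f_\ep)|\le C\ep^{1/2}/\delta$ for $\delta>2\ep$, and $|Rf_\ep|\le C\ep^{-1/2}\log(4\ep/\delta)$ for $\delta\le2\ep$. So $\|Rf_\ep\|_2$ stays bounded, while $\|R^*f_\ep\|_2\to\infty$ by Fatou's lemma.
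\end{remark}

\section{The high dimensional case}\label{sec5}

Let $n\ge4$. Our surfaces are the cones over the standard minimal immersions of $S^{n-1}$ (see \cite{CW}). For odd $j$, let $d$ be the dimension of the space of spherical harmonics of degree $j$ in $\R^n$. A suitable multiple of an orthonormal basis of this space defines a map $Y_j:S^{n-1}\to S^{d-1}$ with $Y_j(\xi)\cdot Y_j(\xi')=Z_j(\xi\cdot\xi')$. Here $Z_j$ is the Gegenbauer polynomial of index $(n-2)/2$, normalized by $Z_j(1)=1$. We use the classical facts \cite{Sz}
\begin{equation}\label{gegen}
Z_j(\cos\varphi)=\fint_{S^{n-2}}(\cos\varphi+i\eta_1\sin\varphi)^j\,d\eta,\qquad|Z_j(\cos\varphi)|\le\frac C{j\sin\varphi},
\end{equation}
and $Z_j'(1)=\lambda_j^2$, where $\lambda_j^2=j(j+n-2)/(n-1)$. Since $j$ is odd, $Z_j<1$ on $[-1,1)$. So $Y_j$ is an embedding which multiplies lengths by $\lambda_j$. The cone
$$
\Sigma_j=\{rY_j(\xi):r\ge0,\ \xi\in S^{n-1}\}
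$$
is a bilipschitz image of $\R^n$, and $d\mu=\lambda_j^{n-1}r^{n-1}dr\,d\xi$. For $j=1$ it is $\R^n$ itself.

Let $f_\zeta(x)=|x|^{\zeta-n}$, with $0<\re\zeta<n$. The group $O(n)$ acts isometrically on $\R^d$ and preserves $\Sigma_j$. By uniqueness of zonal harmonics, the stabilizer of $\xi$ fixes only the multiples of $Y_j(\xi)$. Hence on $\Sigma_j$ the vector $Rf_\zeta$ is radial:
$$
Rf_\zeta(x)=F_j(\zeta)\,|x|^{\zeta-n}\,\frac x{|x|}.
$$
Let $\sigma_j$ be the image of the measure $\lambda_j^{n-1}d\xi$ under $\xi\mapsto\theta=\arccos Z_j(\xi_1)$. Then
\begin{equation}\label{Fj}
F_j(\zeta)=\int_0^\pi H(\zeta,\theta)\,d\sigma_j(\theta),\qquad H(\zeta,\theta)=\int_0^\infty\frac{(1-r\cos\theta)\,r^{\zeta-1}\,dr}{(1+r^2-2r\cos\theta)^{(n+1)/2}}.
\end{equation}
Indeed, the truncation at level $\ep$ removes an interval of values of $r$ centered at $\cos\theta$, and only for $\theta\le C\ep$. As $1-r\cos\theta=\sin^2\theta-(r-\cos\theta)\cos\theta$, this interval contributes $O(\theta^{2-n})$, whereas $\sigma_j$ has density $O(\theta^{n-2})$ near $0$. For the same reason $H=O(\theta^{2-n})$, so $F_j$ is holomorphic.

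\begin{lemma}\label{zeros}
For large odd $j$ the function $F_j$ has a zero $\zeta_j$, and $\re\zeta_j\to\frac{n+3}2$ as $j\to\infty$.
\end{lemma}

\begin{proof}
Let $\zeta=\kappa+i\nu$, with $|\kappa-\frac{n+3}2|\le\frac14$ and $\nu$ large. Note that $\kappa\le n-\frac14$. The constants below are independent of $j$ and $\zeta$. We will show that, as far as $F_j$ is concerned, $\Sigma_j$ behaves like a plane together with a large mass in orthogonal directions.

\smallskip
\emph{The measures $\sigma_j$.} The inequality in \eqref{gegen} gives
\begin{equation}\label{sig1}
\sigma_j\{|\cos\theta|>\delta\}\le C\delta^{1-n}.
\end{equation}
By the formula in \eqref{gegen}, $Z_j(\cos(t/\lambda_j))$ converges to $\fint\exp(i\sqrt{n-1}\,t\eta_1)\,d\eta$, locally uniformly for complex $t$. The limit has modulus less than $1$ for real $t\ne0$. Combine this with the inequality in \eqref{gegen} and the oddness of $Z_j$. It follows that, for large $j$, the angle $\theta$ is small only when $t=\lambda_j\arccos\xi_1$ is small. In that case $\cos\theta=1-t^2/2+O(t^4)$, and by Cauchy's estimates $d\theta/dt=1+O(t^2)$. So there is $\theta_0\in(0,1)$ such that, for large $j$,
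\begin{equation}\label{sig2}
d\sigma_j=(1+O(\theta^2))\,d\sigma_1\quad\text{on }[0,\theta_0],\qquad d\sigma_1=|S^{n-2}|\sin^{n-2}\theta\,d\theta .
\end{equation}

\smallskip
\emph{The function $H$.} We have $1+r^2-2r\cos\theta=(1-re^{i\theta})(1-re^{-i\theta})$, and $1-r\cos\theta$ is the mean of these two factors. The path of integration in \eqref{Fj} can be turned to any ray with $0\le\arg r<\theta$. On the ray $\arg r=\theta/2$ both factors have modulus comparable to $|1-|r||+\theta$, which gives
\begin{equation}\label{H1}
|H(\zeta,\theta)|\le C\theta^{1-n}e^{-\nu\theta/2}.
\end{equation}
For $\theta=\pi/2$ we have a Beta integral,
$$
H_0(\zeta):=H(\zeta,\tfrac\pi2)=\frac{\Gamma(\frac\zeta2)\,\Gamma(\frac{n+1-\zeta}2)}{2\,\Gamma(\frac{n+1}2)},\qquad|H_0(\zeta)|\approx\nu^{\frac{n-1}2}e^{-\pi\nu/2}.
$$
If $|\cos\theta|\le\nu^{-3}$, use the ray $\arg r=\frac\pi2-\frac1\nu$. On it $|1+r^2-2r\cos\theta|\ge c(1+|r|)^2/\nu$. So the derivative of $H$ with respect to $\cos\theta$ is $O(\nu^{(n+3)/2}e^{-\pi\nu/2})$, and
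\begin{equation}\label{H2}
H(\zeta,\theta)=H_0(\zeta)\,(1+O(1/\nu)),\qquad|\cos\theta|\le\nu^{-3}.
\end{equation}

\smallskip
\emph{Asymptotics of $F_j$.} By \eqref{sig2} and \eqref{H1}, the interval $[0,\theta_0]$ contributes $O(\int_0^\infty\theta e^{-\nu\theta/2}d\theta)=O(\nu^{-2})$ to $F_j-F_1$. By \eqref{sig1} and \eqref{H1}, the rest of the integral defining $F_1$, and the part of $F_j$ where $\theta>\theta_0$ and $|\cos\theta|>\nu^{-3}$, are $O(\nu^{3n}e^{-\nu\theta_0/2})$. On the remaining set we use \eqref{H2}. Its measure is $V_j-O(\nu^{3n})$, where $V_j=\lambda_j^{n-1}|S^{n-1}|$ is the total mass of $\sigma_j$. Hence
\begin{equation}\label{asym}
F_j(\zeta)=F_1(\zeta)+V_jH_0(\zeta)\,(1+O(1/\nu))+O(\nu^{-2}).
\end{equation}
Differentiating \eqref{pot} with $d=n$ and $\ell=0$, and continuing analytically, we find
$$
F_1(\zeta)=2\gamma\,\frac{\Gamma(\frac\zeta2)\,\Gamma(\frac{n+1-\zeta}2)}{\Gamma(\frac{n-\zeta}2)\,\Gamma(\frac{1+\zeta}2)},
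$$
where $\gamma$ is taken for $d=n$. This tends to $-2i\gamma$ as $\nu\to\infty$. The quotient $H_0/F_1$ is a positive multiple of $\Gamma(\frac{n-\zeta}2)\Gamma(\frac{1+\zeta}2)$. By the reflection formula and Stirling's formula, there is $c_0>0$ such that
$$
\frac{H_0(\zeta)}{F_1(\zeta)}=(c_0+o(1))\,\nu^{\frac{n-1}2}\exp\Big(\frac{i\pi}2\Big(\zeta-\frac{n-1}2\Big)\Big).
$$
Since $V_j\to\infty$, we can choose $\nu_j\to\infty$ with $c_0V_j\nu_j^{(n-1)/2}e^{-\pi\nu_j/2}=1$. Then \eqref{asym} gives
$$
\frac{F_j}{F_1}\Big(\frac{n+3}2+i\nu_j+z\Big)\longrightarrow1-e^{i\pi z/2}\qquad\text{uniformly for }|z|\le\tfrac14 .
$$
The lemma follows from Hurwitz's theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo2}]
Fix a large odd $j$, and let $\Sigma=\Sigma_j$, $\zeta=\zeta_j$ and $\beta=n-\re\zeta$. From here on constants may depend on $j$.

(b) We have $Rf_\zeta=0$ off the vertex. Let $\chi\in C_c^\infty(B(0,2))$ equal $1$ on $B(0,1)$. The function $U=R(\chi f_\zeta)=-R((1-\chi)f_\zeta)$ is $O((1+|x|)^{-n})$, so it belongs to $L^p(\omega)$ for $\omega=|x|^{p\beta-n}$. For large $T$ let $f^T(x)=(\chi(x/T)-\chi(x))f_\zeta(x)$. Then $Rf^T(x)=T^{\zeta-n}U(x/T)-U(x)$, and by the choice of $\omega$,
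$$
\|Rf^T\|_{L^p(\omega)}\le2\|U\|_{L^p(\omega)}.
$$
Let $x\in\Sigma$ with $|x|=1$. Since $Rf_\zeta(x)=0$, the vector $-R^\delta f_\zeta(x)$ is the principal value integral over $B(x,\delta)$. Writing $\Sigma$ as a graph over its tangent plane, we see that the radial component of $R^\delta f_\zeta(x)$ is $n^{-1}|S^{n-1}|(\zeta-n)\,\delta+O(\delta^2)$. Fix $\delta<\frac12$ for which this is not zero. By homogeneity, for $4\le|x|\le T/2$,
$$
R^*f^T(x)\ge|R^{\delta|x|}f^T(x)|\ge c|x|^{-\beta}-C\big(|x|^{-n}+T^{-\beta}\big).
$$
So $\|R^*f^T\|_{L^p(\omega)}^p\ge c\log T$ for large $T$. Thus \eqref{control} fails, for the real or the imaginary part of $f^T$.

(a) It suffices to prove $\|f\|_2\le C\|Rf\|_2$ for real $f\in C_c^\infty(\Sigma\setminus\{0\})$. Let $v=g*(f\mu)$. Its radial derivative on $\Sigma$ is the radial component of $Rf$, so Hardy's inequality on rays gives $\|v/|x|\|_2\le C\|Rf\|_2$. Take a smooth partition of unity $\eta_i=\eta(2^{-i}\cdot)$, $i\in\mathbb Z$, with $\eta$ supported in $\{\frac12<|x|<2\}$, and set
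$$
E_i=2^{in/2}\,\|\eta\,f(2^i\cdot)\,\mu\|_{H^{-N_0}(\R^d)} .
$$
Write $f\mu=e^{(n/2-d)t}u(t,\xi)$ in the coordinates $x=e^t\xi$. We argue as for \eqref{Wlow}, now using \eqref{pot} on the line of real part $n/2$ and Lemma \ref{phase}(b). This gives
$$
\sum_iE_i^2\le C\|u\|_{H^{-N_0}(\R\times S^{d-1})}^2\le-C\int\frac{v(x)}{|x|}\,f(x)\,d\mu(x)\le C\|f\|_2\|Rf\|_2 .
$$
On the manifold $\Sigma\setminus\{0\}$, $R$ is a pseudodifferential operator of order $0$. Its principal symbol is a non-zero multiple of $\xi/|\xi|$, and so is injective. With $A=\Sigma\cap\{\frac14<|x|<4\}$, the local elliptic estimate gives
$$
\|\eta f\|_2\le C\Big\|\sum_{|i|\le4}R(\eta_if)\Big\|_{L^2(A)}+C\sum_{|i|\le4}E_i .
$$
For $|i|>4$ the smoothness of $K$ gives $|R(\eta_if)|\le C2^{-|i|n/2}E_i$ on $A$. Therefore $\|\eta f\|_2\le C\|Rf\|_{L^2(A)}+C\sum_i2^{-|i|n/2}E_i$. Applying this to the dyadic dilates of $f$ and summing the squares, we get $\|f\|_2^2\le C\|Rf\|_2^2+C\|f\|_2\|Rf\|_2$.
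\end{proof}

\begin{remark}\label{r2}
Hypothesis \eqref{poincare} cannot be dropped from Theorem \ref{teo1}. Let $\Sigma$ be the union of two orthogonal $3$-planes in $\R^6$, and let $f=|x|^{-1}$ on one of them and $f=-|x|^{-1}$ on the other. For $n=3$ the formulas above give $F_1(2)=|S^2|H_0(2)=2\pi$, so $Rf=0$. The argument for part (b) shows that \eqref{control} fails for $p=3$ and $\omega=1$.
\end{remark}

\end{document}
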